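\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\ga}{\gamma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\jac}[2]{\left(\frac{#1}{#2}\right)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[The Feng--Xiang Graphs From Cyclotomic Periods]
{The Strongly Regular Graphs of Feng and Xiang From Cyclotomic Periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Cyclotomic period, cyclotomy, Gauss sum, strongly regular graph.}

\begin{abstract}
We give a short proof of the theorem of Feng and Xiang which decides when certain unions of cyclotomic classes define strongly regular graphs. The proof uses the Frobenius symmetry of the cyclotomic periods in place of the known evaluations of index $2$ and semi-primitive Gauss sums.
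\end{abstract}

\maketitle

\section{Introduction}

A regular graph, neither complete nor edgeless, is {\em strongly regular} if the number of common neighbors of two distinct vertices depends only on whether they are adjacent. An eigenvalue of a regular graph is {\em restricted} if some eigenvector for it has coordinate sum zero. We use the standard spectral criterion \cite[Theorem 9.1.2]{bh}.

\begin{thm}\label{char}
A regular graph, neither complete nor edgeless, is strongly regular exactly when its restricted eigenvalues take two values.
\end{thm}

Let $q=p^f$ with $p$ prime, let $\ga$ generate $\F_q^*$, and let $N$ be an odd divisor of $q-1$. The cosets $C_i=\ga^i\la\ga^N\ra$, $i\in\Z_N$, are the $N$-th {\em cyclotomic classes}. Any union $D$ of them satisfies $-D=D$, and so defines a graph $\Cay(\F_q,D)$ on $\F_q$, with $u$ joined to $v$ when $u-v\in D$. De Lange \cite{del} found a strongly regular graph of this kind with $N=45$, and Ikuta and Munemasa \cite{im} found two with $N=49$ and $N=75$. Feng and Xiang \cite{fx} placed these examples in infinite families. They assume that $f={\rm ord}_N(p)=\phi(N)/2$ and that one of the following holds, with $p_1,p_2$ prime and $m\geq1$.
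\begin{enumerate}
\item[(I)] $N=p_1^m$, where $p_1>3$ and $p_1\equiv3\pmod 4$.
\item[(II)] $N=p_1^mp_2$, where $p_1p_2\equiv 3\pmod 4$ and $p$ is a primitive root modulo both $p_1^m$ and $p_2$.
\end{enumerate}
We make the same assumptions throughout. Put $d=1$ in Case (I) and $d=p_2$ in Case (II), and set
\[
n=p_1^{m-1},\qquad e=p_1d,\qquad D=\bigcup_{i=0}^{n-1}C_{id}.
\]
Thus $N=ne$, and $\Cay(\F_q,D)$ is regular of valency $(q-1)/e$. Let $h$ be the class number of $\Q(\sqrt{-e})$, and let $h_0=(f-h)/2$. Fix a character $\chi$ of $\F_q^*$ of order $N$, and define real numbers $b,c$ by writing its Gauss sum as
\begin{equation}\label{bc}
g(\chi)=p^{h_0}\,\frac{b+c\sqrt{-e}}{2}.
\end{equation}
The following statement combines Theorems 4.1 and 5.1 and Corollaries 4.2 and 5.2 of \cite{fx}.

\begin{thm}[Feng and Xiang]\label{main}
In Case {\rm (I)}, $\Cay(\F_q,D)$ has at most three restricted eigenvalues, and it is strongly regular if and only if $b,c\in\{\pm1\}$. In Case {\rm (II)}, it has at most five, and it is strongly regular if and only if $b,c\in\{\pm1\}$ and
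\begin{equation}\label{twin}
2\mid h,\qquad p_1=2p^{h/2}+(-1)^{\frac{p_1-1}{2}}b,\qquad p_2=2p^{h/2}-(-1)^{\frac{p_1-1}{2}}b.
\end{equation}
\end{thm}

The proof in \cite{fx} expands each eigenvalue in Gauss sums, inserts the index 2 evaluations of Langevin \cite{lang} and Mbodj \cite{mbo} and the semi-primitive evaluation, and works out the resulting sums. This method was carried over to $N=p_1^{m_1}p_2^{m_2}$ in \cite{fmx} and to index 4 in \cite{gxy}. Two later approaches, which also reach higher index, avoid explicit evaluations. Momihara \cite{mom} lifts a given strongly regular graph from $m=1$ to all $m$, by determining relative Gauss sums with the theorems of Stickelberger and Davenport--Hasse. Wu \cite{wu}, whose work is closest to ours, obtains a necessary and sufficient condition when $N=p_1^m$. He expands the eigenvalues in Gauss sums, writes these in an integral basis of the decomposition field, and then uses Stickelberger's theorem and the Parseval argument of Schmidt and White \cite{sw}.

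We never expand the eigenvalues in Gauss sums. The Frobenius map shows directly that they form a sequence of period $e$ which is invariant under multiplication of the index by $p$, and that the Fourier coefficients of this sequence are Gauss sums (Lemma~\ref{key}). The bounds three and five are then counts of orbits. Case (I) follows at once, and Case (II) follows on using $|g|^2=q$ for two more characters. As in the earlier proofs, the power of $p$ in $g(\chi)$ comes from Stickelberger's theorem. The argument also shows that (\ref{twin}) is a consequence of $b,c\in\{\pm1\}$, so that in both cases the criterion is $1+e=4p^h$.

\section{Gauss sums}

Let $\psi(u)=\exp(2\pi i\,{\rm Tr}_{q/p}(u)/p)$, and write $\psi(S)=\sum_{u\in S}\psi(u)$ for $S\subseteq\F_q$. The {\em Gauss sum} of a character $\rho$ of $\F_q^*$ is $g(\rho)=\sum_{u\neq0}\rho(u)\psi(u)$. It equals $-1$ if $\rho$ is trivial, and $|g(\rho)|^2=q$ otherwise. If $\rho$ has odd order, then $\overline{g(\rho)}=g(\bar\rho)$.

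We regard the Jacobi symbol $\jac{\cdot}{e}$ as a function on $\Z_N$ or on $\Z_e$. It takes the value $-1$ at $-1$, since $e\equiv3\pmod4$. It takes the value $1$ at $p$, since $p$ is a square modulo $p_1$ in Case (I) and a nonsquare modulo both primes in Case (II). As $\la p\ra$ has index 2 in $\Z_N^*$, it follows that
\begin{equation}\label{kernel}
\la p\ra=\Big\{t\in\Z_N : \jac{t}{e}=1\Big\}.
\end{equation}
Recall that $\sum_{j\in\Z_e}\jac{j}{e}\xi^j$ is a square root of $-e$ for every primitive $e$-th root of unity $\xi$. The choice of square root in (\ref{bc}) affects only the sign of $c$, so we may take
\begin{equation}\label{root}
\sqrt{-e}=\sum_{j\in\Z_e}\jac{j}{e}\chi(\ga^n)^j.
\end{equation}

Let $\nu$ be an extension of the $p$-adic valuation to the algebraic numbers, with $\nu(p)=1$. We quote two classical theorems.

\begin{thm}[Stickelberger; see {\cite[\S6.2]{wash}}]\label{stick}
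There is a character $\omega$ of $\F_q^*$ of order $N$ such that $\nu(g(\omega^t))=\sum_{i=0}^{f-1}\{tp^i/N\}$ for all $t$ prime to $N$, where the braces denote the fractional part.
\end{thm}

\begin{thm}[Dirichlet; see {\cite[Chapter 6]{dav}}]\label{dir}
If $e>3$ is squarefree and $e\equiv3\pmod4$, then the class number of $\Q(\sqrt{-e})$ is $-\frac1e\sum_{j=0}^{e-1}j\jac{j}{e}$.
\end{thm}

They are used only in the next lemma, whose proof is a standard computation (cf. \cite{bm,lang,mbo}). The integrality assumed in its second part will be evident in Sections 4 and 5.

\begin{lemma}\label{val}
We have $b^2+ec^2=4p^h$. Suppose that $p^{h_0}b$ and $p^{h_0}c$ lie in $\Z$. Then $h_0$ is a nonnegative integer, $b$ and $c$ are integers prime to $p$, and
\begin{equation}\label{equiv}
b=\pm c\iff b,c\in\{\pm1\}\iff 1+e=4p^h.
\end{equation}
\end{lemma}

\begin{proof}
The first claim is $|g(\chi)|^2=q$. Writing $a=j+ek$ with $0\leq j<e$ and $0\leq k<n$, we get $\sum_{a=0}^{N-1}a\jac{a}{e}=-Nh$ from Theorem~\ref{dir}. Hence, by Theorem~\ref{stick} and (\ref{kernel}),
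\[
\nu(g(\omega^t))=\frac1{2N}\sum_{\substack{0<a<N\\ \gcd(a,N)=1}}a\left(1+\jac{ta}{e}\right)=\frac12\left(f-\jac{t}{e}h\right).
\]
So $g(\chi)$ and $g(\bar\chi)$ have valuations $h_0$ and $h_0+h$, in some order. Their sum $p^{h_0}b$ and their difference $p^{h_0}c\sqrt{-e}$ therefore have valuation exactly $h_0$. Since $p\nmid e$, this gives the claims on $h_0,b,c$.

If $b=\pm c$, then $c^2\cdot\frac{1+e}{4}=p^h$, and $p\nmid c$ forces $c=\pm1$. The other implications in (\ref{equiv}) are clear from $b^2+ec^2=4p^h$ and $bc\neq0$.
\end{proof}

\section{Cyclotomic classes and periods}

The {\em cyclotomic periods} are the numbers $\eta_a=\psi(C_a)$, $a\in\Z_N$. The additive characters of $\F_q$ are a basis of eigenvectors for $\Cay(\F_q,D)$, so its restricted eigenvalues are
\[
\psi(\ga^aD)=\eta_a+\eta_{a+d}+\cdots+\eta_{a+(n-1)d},\qquad a\in\Z_N.
\]
Our assumptions give $\gcd(N,p-1)=1$, so $\F_p^*\subseteq C_0$. The periods are thus Galois invariant, and hence lie in $\Z$. Since $\psi(u^p)=\psi(u)$, they satisfy $\eta_{pa}=\eta_a$. This multiplicative symmetry implies an additive one.

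\begin{lemma}\label{period}
If $n\nmid a$, then $\eta_{a+nd}=\eta_a$.
\end{lemma}

\begin{proof}
The number $\gcd(ae,N)=e\gcd(a,n)$ divides $en/p_1=nd$. Hence $a+nd\equiv a(1+ek)\pmod N$ for some $k$, and $1+ek\in\la p\ra$ by (\ref{kernel}).
\end{proof}

For $j\in\Z_e$, let $\theta_j$ be the integer $\psi(\ga^{nj}D)$.

\begin{lemma}\label{key}
The restricted eigenvalues of $\Cay(\F_q,D)$ are the $\theta_j$, and $\theta_{pj}=\theta_j$. If $\rho$ is a character of $\F_q^*$ of order $1$, $d$, $p_1^m$ or $N$, then
\begin{equation}\label{fourier}
g(\rho)=\sum_{j\in\Z_e}\theta_j\,\rho(\ga^n)^j.
\end{equation}
\end{lemma}

\begin{proof}
Let $\kappa_a=\frac1{p_1}\sum_t\eta_t$, where $t$ runs over the elements of $\Z_N$ with $t\equiv a\pmod d$ and $n\nmid t$. Then $\kappa_{a+d}=\kappa_a=\kappa_{pa}$.

The indices $a+id$, $0\leq i<n$, represent once each the classes modulo $nd$ which are congruent to $a$ modulo $d$. Exactly one of them is a multiple of $n$, say $nj$. For each other index $t$, Lemma~\ref{period} shows that the $p_1$ periods with index congruent to $t$ modulo $nd$ all equal $\eta_t$. Therefore
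\[
\psi(\ga^aD)=\eta_{nj}+\kappa_{nj}.
\]
Taking $a=nj$, we see that the right side is $\theta_j$. This proves the first sentence.

The sets $\ga^{nj}D$, $j\in\Z_e$, partition $\F_q^*$ because $\gcd(n,d)=1$. If $\rho^d=1$, then $\rho$ equals $1$ on $D$, and (\ref{fourier}) follows. If $\rho$ has order $p_1^m$ or $N$, then
\[
g(\rho)-\sum_{j\in\Z_e}\theta_j\rho(\ga^{nj})=\sum_{n\nmid a}\eta_a\rho(\ga^a)-\sum_{n\mid a}\kappa_a\rho(\ga^a),
\]
with $a$ running over $\Z_N$. By Lemma~\ref{period}, the change of variable $a\mapsto a+nd$ multiplies the right side by $\rho(\ga^{nd})\neq1$. So it is zero.
\end{proof}

The index $j$ attached to $a$ in this proof appears in \cite{fx}. That $\psi(\ga^aD)$ depends only on $j$ was read off from the explicit formulas of \cite{fx} by Feng, Wu and Xiang \cite{fwx}.

We normalize the eigenvalues by setting
\[
w_j=p^{-h_0}(2\theta_j-\theta_1-\theta_{-1}),\qquad W=\sum_{j\in\Z_e}w_j.
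\]
Then $p^{h_0}w_j\in\Z$, $w_{pj}=w_j$ and $w_{-1}=-w_1$. By (\ref{kernel}),
\begin{equation}\label{units}
w_j=w_1\jac{j}{e}\qquad\text{for } j\in\Z_e^*.
\end{equation}
For the nontrivial characters in Lemma~\ref{key} we have $\rho(\ga^n)\neq1$, so (\ref{fourier}) becomes
\begin{equation}\label{wfourier}
2p^{-h_0}g(\rho)=\sum_{j\in\Z_e}w_j\,\rho(\ga^n)^j.
\end{equation}
For the trivial character it says that $\sum_j\theta_j=-1$, whence
\begin{equation}\label{recover}
2e\,\theta_j=p^{h_0}(ew_j-W)-2.
\end{equation}

\section{The index 2 case with $N=p_1^m$}

Here we are in Case (I), so $e=p_1$.

\begin{thm}\label{three}
The numbers $b,c$ are integers prime to $p$, and the values of $w_j$ are $b$, $c$ and $-c$. In particular, $\Cay(\F_q,D)$ has at most three restricted eigenvalues.
\end{thm}

\begin{proof}
By (\ref{root}) and (\ref{units}), equation (\ref{wfourier}) for $\rho=\chi$ reads $b+c\sqrt{-e}=w_0+w_1\sqrt{-e}$. Thus $b=w_0$ and $c=w_1$, and Lemma~\ref{val} applies.
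\end{proof}

\begin{corollary}\label{srg1}
The graph $\Cay(\F_q,D)$ is strongly regular if and only if $b,c\in\{\pm1\}$, that is, if and only if $1+e=4p^h$.
\end{corollary}

\begin{proof}
As $c\neq0$, the set $\{b,c,-c\}$ has two elements exactly when $b=\pm c$. Now use Theorem~\ref{char} and (\ref{equiv}).
\end{proof}

When the graph is strongly regular, $W=b=\pm1$, and the sign is found as in \cite{fx}. By (\ref{recover}) we have $p^{h_0}W\equiv-2\pmod e$. Taking Jacobi symbols and using $e=4p^h-1$, we get
\begin{equation}\label{sign}
W=\jac{-2}{e}=\begin{cases}-1,&\text{if } p=2,\\ 1,&\text{if } p>2.\end{cases}
\end{equation}
The two restricted eigenvalues are then
\begin{equation}\label{rs}
r=\frac{(e-W)p^{h_0}-2}{2e},\qquad s=\frac{-(e+W)p^{h_0}-2}{2e}.
\end{equation}

\begin{example}
The equation $1+p_1=4p^h$ holds for
\[
(p,p_1,h)=(2,7,1),\ (3,107,3),\ (5,19,1),\ (5,499,3),\ (17,67,1),\ (41,163,1).
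\]
In each case $p$ has order $\phi(p_1^2)/2$ modulo $p_1^2$, and hence order $\phi(p_1^m)/2$ modulo $p_1^m$ for every $m$. These are the six families of \cite[Section 4]{fx}, from which the numerical data are taken.
\end{example}

\section{The index 2 case with $N=p_1^mp_2$}

We turn to Case (II), so $e=p_1p_2$. Put $x=w_{p_1}$ and $y=w_{p_2}$.

\begin{thm}\label{five}
The numbers $b,c$ are integers prime to $p$, and the values of $w_j$ are $c$, $-c$, $x$, $y$ and $b+x+y$. In particular, $\Cay(\F_q,D)$ has at most five restricted eigenvalues. Moreover, $h$ is even, and $x,y$ are integers satisfying
\begin{equation}\label{xy}
x(p_2x+2b)=p_1c^2,\qquad y(p_1y+2b)=p_2c^2.
\end{equation}
\end{thm}

\begin{proof}
Since $p$ is a primitive root modulo each prime, the nonzero multiples of $p_1$ form one orbit of $\la p\ra$ on $\Z_e$, and so do those of $p_2$. Let $\delta_k(j)$ be $1$ if $k\mid j$ and $0$ otherwise. With $z=w_0-x-y$, it follows from (\ref{units}) that
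\begin{equation}\label{shape}
w_j=z\,\delta_e(j)+x\,\delta_{p_1}(j)+y\,\delta_{p_2}(j)+w_1\jac{j}{e}.
\end{equation}
For $k\mid e$ and $\xi^e=1$, the sum $\sum_j\delta_k(j)\xi^j$ is $e/k$ if $\xi^k=1$ and $0$ otherwise. So (\ref{wfourier}) for $\rho=\chi$ reads $b+c\sqrt{-e}=z+w_1\sqrt{-e}$. Thus $b=z$ and $c=w_1$, and Lemma~\ref{val} applies. Since $f=n(p_1-1)(p_2-1)/2$ is even, so is $h=f-2h_0$.

Now take $\rho$ of order $p_1^m$ or $p_2$. Then $\xi=\rho(\ga^n)$ has order $p_1$ or $p_2$, and $\sum_j\jac{j}{e}\xi^j=0$ by the Chinese remainder theorem. Hence the right side of (\ref{wfourier}) is $b+p_2x$ or $b+p_1y$ respectively, and $|g(\rho)|^2=q$ gives
\[
(b+p_2x)^2=(b+p_1y)^2=4p^h=b^2+p_1p_2c^2.
\]
Expanding the squares yields (\ref{xy}). Finally, both $p_2x=\pm2p^{h/2}-b$ and $p^{h_0}x$ are integers, so $x\in\Z$. Likewise $y\in\Z$.
\end{proof}

\begin{corollary}\label{srg2}
The graph $\Cay(\F_q,D)$ is strongly regular if and only if $b,c\in\{\pm1\}$, that is, if and only if $1+e=4p^h$. In that case {\rm (\ref{twin})} holds, and the restricted eigenvalues are given by {\rm (\ref{sign})} and {\rm (\ref{rs})}.
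\end{corollary}

\begin{proof}
If $x^2=y^2=c^2$, then (\ref{xy}) gives
\begin{equation}\label{opp}
2bx=(p_1-p_2)c^2=-2by,\qquad\text{so}\qquad x+y=0.
\end{equation}

Suppose that the graph is strongly regular. Since $c\neq0$, every $w_j$ is $\pm c$. So (\ref{opp}) holds, and $b=b+x+y=\pm c$. By (\ref{equiv}), $b,c\in\{\pm1\}$.

Conversely, suppose that $b,c\in\{\pm1\}$. If $|x|\geq2$, then $|p_2x+2b|\geq4$, and (\ref{xy}) is a proper factorization of the prime $p_1$. Also $x\neq0$, so $x=\pm1$. Likewise $y=\pm1$. Now (\ref{opp}) gives $b+x+y=\pm1$. Thus every $w_j$ is $\pm1$, and the graph is strongly regular.

In this situation $p_1-p_2=2bx=\pm2$ and $p_1p_2=4p^h-1$, so the two primes are $2p^{h/2}\pm1$. Summing (\ref{shape}) gives $W=b+(p_2-p_1)x=-b$. As $W=\pm1$, the derivation of (\ref{sign}) and (\ref{rs}) applies unchanged. Hence $b=1$ if $p=2$, and $b=-1$ if $p$ is odd. Either way, $2p^{h/2}+b$ is the prime congruent to $1$ modulo $4$, which is (\ref{twin}).
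\end{proof}

This finishes the proof of Theorem~\ref{main}.

\begin{example}
The equation $1+e=4p^h$ holds for
\[
(p,e,h)=(2,\,3\cdot5,\,2),\ (3,\,5\cdot7,\,2),\ (3,\,17\cdot19,\,4).
\]
In each case $\gcd(p_1-1,p_2-1)=2$, and $p$ is a primitive root modulo the square of each prime factor of $e$. So either factor may serve as $p_1$, for every $m$. These are the six families of \cite[Section 5]{fx}.
\end{example}

\section{Concluding Remarks}

In the strongly regular case, the proof identifies $(w_j)$, up to sign, with the $\pm1$ sequence of a Paley difference set in Case (I), and of a twin prime difference set \cite{ss} in Case (II). Connections between such graphs and cyclic difference sets were found earlier in \cite{sw} and \cite{wu}.

Lemmas~\ref{period} and \ref{key} use the index 2 hypothesis only through the inclusion $1+e\Z_N\subseteq\la p\ra$. Whenever this inclusion holds, the number of restricted eigenvalues is therefore at most the number of orbits of $\la p\ra$ on $\Z_e$. For $N=p_1^m$ this recovers the bounds on the number of eigenvalues in \cite{gxy} and \cite{wu}.

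\end{document}
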